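\documentclass{article}

\usepackage{microtype}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introhard}{Theorem~\ref{thm:hard}}
\newtheorem*{intromu}{Theorem~\ref{thm:mu}}
\newtheorem*{introsix}{Theorem~\ref{thm:six}}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}

\title{Enumerating minimal redundant sets in bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices is redundant if one of its members can be removed without
changing its closed neighborhood. Castelo, Chalopin, Defrain and Vilmin (2026)
asked for the complexity of listing the inclusion-minimal redundant sets of a
bipartite graph. We answer this question: there is no output-polynomial
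algorithm unless $\mathrm{P}=\mathrm{NP}$, even if all but two vertices have
degree at most $9$. We then show that two features of our hard instances are
unavoidable. The problem is solvable in incremental polynomial time on bipartite
graphs in which the neighborhood of every edge has only induced matchings of
bounded size, and on bipartite graphs with no induced cycle of length six. In
particular, a single vertex of unbounded degree does not make the problem hard.
The exponent of the first algorithm must depend on the bound on the matchings
unless $\mathrm{FPT}=\mathrm{W}[1]$.
\end{abstract}

\section{Introduction}

A set $R$ of vertices of a graph is \emph{irredundant} if each of its members
dominates some vertex that no other member dominates, and \emph{redundant}
otherwise. The notion comes from the theory of domination, where the minimal
dominating sets are exactly the irredundant dominating sets \cite{CHM78}. Subsets
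of irredundant sets are irredundant, so the irredundant sets form an independence
system. Its bases are the maximal irredundant sets and its circuits are the
minimal redundant sets. We study the problem of listing the circuits. Since there
may be exponentially many, one looks for an \emph{output-polynomial} algorithm,
whose running time is polynomial in the combined size of input and output.

For minimal dominating sets much is known. Listing them is equivalent to listing
the minimal transversals of a hypergraph \cite{KLMN14}. It can therefore be done
in output-quasi-polynomial time \cite{FK96}, but not in output-polynomial time
under the Exponential Time Hypothesis \cite{KKW26}. On bipartite graphs an
output-polynomial algorithm does exist \cite{BDHPR20}.

For minimal redundant sets, Boros and Makino \cite{BM24} showed that the
hypergraph version of the problem has no output-polynomial algorithm unless
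$\mathrm{P}=\mathrm{NP}$. Castelo, Chalopin, Defrain and Vilmin \cite{CCDV26}
proved the same for split graphs and for co-bipartite graphs, and gave a
polynomial-delay algorithm for a class containing the chordal bipartite graphs.
They left the bipartite case open, both for minimal redundant sets and for
maximal irredundant sets \cite[Question~5.1]{CCDV26}. We settle it for minimal
redundant sets.

\begin{introhard}
Unless $\mathrm{P}=\mathrm{NP}$, the minimal redundant sets of a bipartite graph
cannot be listed in output-polynomial time, even if all but two of its vertices
have degree at most $9$.
\end{introhard}

The closest earlier result is also in \cite{CCDV26}. It concerns a subproblem:
given an edge $xy$ of a bipartite graph, it is intractable to list the minimal
redundant sets in which $x$ is the only redundant vertex and $y$ is the only
neighbor of $x$. This does not decide the full problem, since an algorithm for
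the full problem may charge its time to all the other minimal redundant sets. The
sets that encode solutions in our reduction are of the same kind. What is new is
that all other minimal redundant sets are polynomially few. We achieve this with
pairs of twins, which prevent the neighbors of a redundant vertex from dominating
themselves, and by making sure that any neighbor of $x$ other than $y$ creates a
second redundant vertex.

The two vertices of large degree in the reduction are adjacent, and there is a
large induced matching between their neighborhoods. This is necessary. For a
bipartite graph $G$, let $\mu(G)$ be the largest size of an induced matching
between $N(x)\setminus\{y\}$ and $N(y)\setminus\{x\}$, over all edges $xy$.

\begin{intromu}
For every fixed $k$, the minimal redundant sets of a bipartite graph $G$ with
$\mu(G)\le k$ can be listed in incremental polynomial time.
\end{intromu}

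This covers bipartite graphs with no cycle of length four, those with bounded
degree on one side, and those with only one vertex of unbounded degree. So the
number of exceptional vertices in Theorem~\ref{thm:hard} is best possible. Induced
cycles of length six are necessary for hardness as well.

\begin{introsix}
The minimal redundant sets of a bipartite graph with no induced cycle of length
six can be listed in incremental polynomial time.
\end{introsix}

Both algorithms reduce the problem to listing minimal transversals in hypergraphs
of bounded VC-dimension, for which we use a theorem of Mary \cite{Mary24}.

Section~\ref{sec:framework} contains the definitions and describes the shape of a
minimal redundant set in a bipartite graph. Section~\ref{sec:hard} gives the
reduction and proves Theorem~\ref{thm:hard}. In Section~\ref{sec:mu} we prove
Theorem~\ref{thm:mu} and show that its exponent has to depend on $k$.
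Section~\ref{sec:six} proves Theorem~\ref{thm:six}, and
Section~\ref{sec:conclusion} lists some remaining questions.

\section{Framework}\label{sec:framework}

Graphs are finite and simple, and $n$ is the number of vertices of the input
graph $G$. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of a
vertex. For a set $X$ we let $N(X)=\bigcup_{v\in X}N(v)$ and $N[X]=X\cup N(X)$,
and we abbreviate $X\setminus\{v\}$ to $X-v$. The set $X$ \emph{dominates} a set
$Z$ if $Z\subseteq N[X]$. It does so \emph{minimally} if no proper subset of $X$
dominates $Z$. A matching is \emph{induced} if no edge of $G$ joins two of its
edges.

\subsection{Enumeration and minimal transversals}

Consider an algorithm that lists $M$ solutions without repetition. It is
\emph{output-polynomial} if it stops within time polynomial in $M$ and the input
size. It runs in \emph{incremental polynomial time} if, in addition, it produces
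the $i$th solution within time polynomial in $i$ and the input size.

A \emph{hypergraph} $\HH$ is a family of finite sets, called edges. A
\emph{transversal} is a set meeting every edge. If $\HH$ has no edges then
$\emptyset$ is its only minimal transversal, and if it has an empty edge then it
has no transversal. A set $Z$ is \emph{shattered} if each subset of $Z$ has the
form $Z\cap E$ with $E\in\HH$. The \emph{VC-dimension} of $\HH$ is the largest
size of a shattered set. It does not increase when we discard edges, or when we
delete a fixed set of vertices from all edges.

\begin{theorem}[Mary \cite{Mary24}]\label{thm:mary}
For every fixed $d$, the minimal transversals of a hypergraph of VC-dimension at
most $d$ can be listed in incremental polynomial time.
\end{theorem}

\subsection{Redundant vertices}

A vertex $v\in R$ is \emph{redundant in $R$} if $R-v$ dominates $N[v]$. The set
$R$ is \emph{redundant} if some vertex is redundant in it, and \emph{minimal
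redundant} if moreover no proper subset is redundant. A vertex that is redundant
in $R$ is redundant in every superset of $R$. Hence minimal redundancy can be
tested in polynomial time, by deleting one vertex at a time.

Two simple facts will be used often. A vertex that is redundant in $R$ has a
neighbor in $R$, because it must itself be dominated by another member. And if
$v$ is not isolated in $G$, then $v$ is redundant in $N[v]$.

\begin{lemma}\label{lem:basic}
Let $v$ be redundant in $R$.
\begin{enumerate}
\item[(i)] If $R$ is minimal redundant, then $R-v$ minimally dominates $N[v]$.
In particular $|R|\le\deg(v)+2$.
\item[(ii)] If $R-v$ minimally dominates $N[v]$ and no other vertex is redundant
in $R$, then $R$ is minimal redundant.
\end{enumerate}
\end{lemma}

\begin{proof}
If a proper subset $X$ of $R-v$ dominates $N[v]$, then $X\cup\{v\}$ is a redundant
proper subset of $R$. This proves the first part of (i). Each member of $R-v$ is
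then the only member of $R-v$ to dominate some vertex of $N[v]$, so
$|R-v|\le|N[v]|$.

For (ii), let $R'\subseteq R$ be redundant. A vertex redundant in $R'$ is
redundant in $R$, so it is $v$. Thus $R'-v$ dominates $N[v]$, and $R'=R$.
\end{proof}

\subsection{Minimal redundant sets of a bipartite graph}

\begin{lemma}\label{lem:shape}
Let $G$ be bipartite, let $R$ be minimal redundant, and let $x$ be redundant in
$R$. Put $Y=R\cap N(x)$ and $S=R\setminus N[x]$. Then $Y\neq\emptyset$, the set $S$
lies on the same side as $x$, and every $s\in S$ has a neighbor
$\pi(s)\in N(x)\setminus Y$ that has no other neighbor in $S$. Moreover, one of
the following holds:
\begin{enumerate}
\item[(a)] there is no edge between $Y$ and $S$;
\item[(b)] $Y$ consists of a single vertex $y$, and $y$ has a neighbor in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $x$ has a neighbor in $R$, we have $Y\ne\emptyset$. By
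Lemma~\ref{lem:basic}(i), every $w\in R-x$ dominates a vertex $\pi(w)\in N[x]$
that no other member of $R-x$ dominates.

Let $s\in S$. Since $s\notin N[x]$, the vertex $\pi(s)$ is a common neighbor of
$s$ and $x$, so $s$ is on the side of $x$. It is not in $Y$, because members of
$Y$ dominate themselves, and it has no neighbor in $S-s$.

Now suppose that some $y\in Y$ has a neighbor in $S$. Then $\pi(y)\ne y$. Since
$N[x]\cap N[y]=\{x,y\}$, it follows that $\pi(y)=x$, and so $Y=\{y\}$.
\end{proof}

We say that $R$ has \emph{type (a)} or \emph{type (b)} at $x$ accordingly.

\section{Hardness on bipartite graphs}\label{sec:hard}

We reduce from \textsc{Multicolored Independent Set}. The input is a graph $F$
with a partition of its vertices into nonempty parts $V_1,\dots,V_k$. A
\emph{solution} is an independent set of $F$ that meets every part.

We build a bipartite graph $G_F$ with sides $A$ and $B$. The first side is
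\[
 A=V(F)\cup\{x,p,g_1,\dots,g_k\},
\]
where $x,p,g_1,\dots,g_k$ are new vertices. We call $g_i$ the \emph{guard} of
$V_i$. The side $B$ contains a vertex $y$ with
\[
 N(y)=\{x,p,g_1,\dots,g_k\}.
\]
To \emph{double} a set $X\subseteq A$ means to add to $B$ two new vertices, both
with neighborhood $X$. They are the \emph{twins of $X$}. We complete the
construction by doubling
\begin{itemize}
\item $\{x,g_i\}$ for every $i$,
\item $\{g_i,v\}$ for every $i$ and every $v\in V_i$, and
\item $\{x,u,v\}$ for every edge $uv$ of $F$.
\end{itemize}
The only neighbor of $p$ is $y$. The edges of $F$ are not edges of $G_F$, and we
write $N_F(v)$ for the neighborhood of $v$ in $F$.

The twins act through the following observation. If $b,b'$ are the twins of $X$
and $w\in X$, then
\begin{equation}\label{eq:twins}
 b \text{ is redundant in } \{w,b,b'\},
\end{equation}
since $w$ dominates $b$ and $b'$ dominates $X$.

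Let $\LL$ be the family of those minimal redundant sets of $G_F$ in which some
vertex other than $x$ is redundant. We show first that $\LL$ is small, and then
that the remaining minimal redundant sets encode the solutions of $F$.

\begin{lemma}\label{lem:few}
The family $\LL$ can be computed in polynomial time. In particular, it has
polynomial size.
\end{lemma}

\begin{proof}
It suffices to construct a polynomial list of sets that includes $\LL$, since
membership in $\LL$ can be tested. We start the list with all sets of size at
most $5$.

Let $R\in\LL$ with $|R|\ge6$, and let $w\ne x$ be redundant in $R$. By
Lemma~\ref{lem:basic}(i) we have $\deg(w)\ge4$, so $w$ is neither $p$ nor a twin.
If $w=y$, then $R-y$ dominates $p$, which forces $p\in R$. But $p$ is redundant in
$\{p,y\}$, contradicting the minimality of $R$. Hence $w$ is a guard or a vertex
of $F$.

Let $X$ be a doubled set containing $w$. By \eqref{eq:twins} and minimality, one
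of the twins of $X$ is not in $R$. That twin is dominated by $R-w$, so
\begin{equation}\label{eq:meet}
 R\cap(X-w)\neq\emptyset .
\end{equation}
Fix a neighbor $b$ of $w$ in $R$.

Suppose that $w=g_i$. By \eqref{eq:meet}, $R$ contains $x$ and all of $V_i$. These
vertices dominate $N(g_i)$, and $b$ dominates $g_i$. By minimality,
\[
 R=\{g_i,b,x\}\cup V_i .
\]

Suppose that $w=v\in V_i$. By \eqref{eq:meet}, $R$ contains $g_i$, and it contains
either $x$ or all of $N_F(v)$. Each of $\{g_i,x\}$ and $\{g_i\}\cup N_F(v)$
dominates $N(v)$, and $b$ dominates $v$. By minimality,
\[
 R=\{v,b,g_i,x\}\qquad\text{or}\qquad R=\{v,b,g_i\}\cup N_F(v).
\]
So it is enough to add at most two sets to the list for each edge $wb$ of $G_F$.
\end{proof}

\begin{lemma}\label{lem:equiv}
The graph $G_F$ has a minimal redundant set outside $\LL$ if and only if $F$ has a
solution.
\end{lemma}

\begin{proof}
Let $R\notin\LL$ be minimal redundant, so that $x$ is its only redundant vertex.
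By \eqref{eq:twins}, each doubled set $X$ containing $x$ has a twin outside $R$.
This twin is dominated by $R-x$, so $R$ meets $X-x$. Thus $R$ contains every
guard, and $T=R\cap V(F)$ is a vertex cover of $F$.

Let $b$ be a neighbor of $x$ in $R$. We claim that $b=y$. If $b$ were a twin of
$\{x,g_i\}$, then $N[b]\subseteq R$ and $b$ would be redundant in $R$. Suppose that
$b$ is a twin of $\{x,u,v\}$, where we may assume $u\in T$, and let $u\in V_i$.
Then $b$ dominates $u$ and $\{x,g_i\}$ dominates $N(u)$, so $u$ would be redundant
in $R$. This proves the claim.

Hence $y\in R$, and $y$ dominates every guard. If $V_i\subseteq T$ for some $i$,
then $\{x,y\}\cup V_i$ dominates $N[g_i]$, and $g_i$ would be redundant in $R$.
Therefore $V(F)\setminus T$ meets every part. It is independent because $T$ is a
vertex cover, so it is a solution.

Conversely, let $I$ be a solution. Choose a minimal vertex cover $T$ of $F$
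contained in $V(F)\setminus I$, and put
\[
 R=\{x,y,g_1,\dots,g_k\}\cup T .
\]
The set $R-x$ dominates $N[x]$, and it does so minimally. Indeed, within $R-x$,
only $y$ dominates $x$, and only $g_i$ dominates the twins of $\{x,g_i\}$. Each
$u\in T$ has a neighbor $v\notin T$ in $F$, and only $u$ dominates the twins of
$\{x,u,v\}$.

No other vertex is redundant in $R$. The vertex $y$ is the only member of $R$ that
dominates $p$. For $v\in I\cap V_i$, the guard $g_i$ is the only member of $R$ that
dominates the twins of $\{g_i,v\}$. The vertices of $T$ have no neighbor in $R$.
By Lemma~\ref{lem:basic}(ii) the set $R$ is minimal redundant, and it is not in
$\LL$.
\end{proof}

\begin{theorem}\label{thm:hard}
Unless $\mathrm{P}=\mathrm{NP}$, the minimal redundant sets of a bipartite graph
cannot be listed in output-polynomial time, even if all but two of its vertices
have degree at most $9$.
\end{theorem}

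\begin{proof}
Satisfiability is NP-complete for formulas with at most three literals in each
clause and at most three occurrences of each variable \cite{Tovey84}. Given such a
formula, let $F$ have a vertex for each occurrence of a literal, a part for each
clause, and an edge between any two complementary occurrences. Then $F$ has a
solution exactly when the formula is satisfiable. Its parts have size at most $3$
and its degrees are at most $2$.

In $G_F$, twins have degree at most $3$, vertices of $F$ have degree at most
$2+2\cdot2=6$, guards have degree at most $1+2+2\cdot3=9$, and $p$ has degree $1$.
So only $x$ and $y$ can have degree more than $9$.

We finish with the usual clocking argument \cite{LLR80}. Suppose that an algorithm
lists the $M$ minimal redundant sets of every such graph within $q(n+M)$ steps,
for an increasing polynomial $q$. Compute $\LL$ by Lemma~\ref{lem:few} and run the
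algorithm on $G_F$ for $q(n+|\LL|)$ steps. If it stops, we know $M$. If it does
not, then $M>|\LL|$. In both cases we have decided in polynomial time whether
$M>|\LL|$. By Lemma~\ref{lem:equiv}, this decides whether the formula is
satisfiable.
\end{proof}

The same proof shows that an output-quasi-polynomial algorithm would solve every
problem in NP in quasi-polynomial time. This contrasts with minimal transversals
and minimal dominating sets, for which such algorithms exist \cite{FK96}.

\section{Bipartite graphs with small induced matchings around each edge}
\label{sec:mu}

In this section and the next, $G$ is bipartite. Recall that $\mu(G)$ is the
largest size of an induced matching between $N(x)-y$ and $N(y)-x$, over all edges
$xy$, with $\mu(G)=0$ if $G$ has no edges. We describe the two types of
Lemma~\ref{lem:shape} by minimal transversals of hypergraphs derived from
\[
 \NN(x)=\{N(b)-x : b\in N(x)\}.
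\]

We begin with type (a), where no assumption on $\mu(G)$ is needed. Call
$Y\subseteq N(x)$ \emph{admissible for $x$} if every $b\in N(x)$ has a neighbor
outside $N(Y-b)\cup\{x\}$. Subsets of admissible sets are admissible, so the
admissible sets can be listed with polynomial delay by backtracking. For a
nonempty admissible $Y$, let
\[
 \HH_a(x,Y)=\{N(b)\setminus N(Y) : b\in N(x)\setminus Y\}.
\]
This hypergraph has no empty edge, so it has at least one minimal transversal.
Since $x\in N(Y)$, its VC-dimension is at most that of $\NN(x)$.

\begin{lemma}\label{lem:typea}
If $Y\neq\emptyset$ is admissible for $x$ and $S$ is a minimal transversal of
$\HH_a(x,Y)$, then $\{x\}\cup Y\cup S$ is minimal redundant. Every minimal
redundant set of type (a) at $x$, except possibly $N[x]$, has this form.
\end{lemma}

\begin{proof}
Let $R=\{x\}\cup Y\cup S$. The set $S$ lies on the side of $x$ and is disjoint from
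$N(Y)$. The set $Y\cup S$ dominates $N[x]$. It does so minimally, because each
$y\in Y$ is needed to dominate itself and $S$ is a minimal transversal. The
vertices of $S$ have no neighbor in $R$, so they are not redundant. Each $y\in Y$
has a neighbor outside $N(Y-y)\cup\{x\}$. This neighbor is not in $S$, so $R-y$
does not dominate it, and $y$ is not redundant. By Lemma~\ref{lem:basic}(ii), $R$
is minimal redundant.

Conversely, let $R=\{x\}\cup Y\cup S$ have type (a) at $x$. If $S=\emptyset$, then
$Y$ dominates the independent set $N(x)$, so $R=N[x]$. Assume $S\ne\emptyset$.
Then $\{x\}\cup Y$ is irredundant. Since $x$ dominates $\{x\}\cup Y$, each
$y\in Y$ must have a neighbor outside $N(Y-y)\cup\{x\}$. Each
$b\in N(x)\setminus Y$ has a neighbor in $S$, and $S$ is disjoint from $N(Y)$.
Thus $Y$ is admissible and $S$ is a transversal of $\HH_a(x,Y)$. The vertices
$\pi(s)$ of Lemma~\ref{lem:shape} show that it is a minimal one.
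\end{proof}

In a set of type (b), several neighbors of $y$ may be redundant at the same time,
so we treat them together. Fix a vertex $y$ and a nonempty proper subset $Q$ of
$N(y)$. Let $U_y$ be the set of non-neighbors of $y$ on the side opposite to $y$.
For $q\in Q$ let
\[
 P_q=N(q)\setminus\bigl(N(Q-q)\cup\{y\}\bigr),
\]
and define
\[
 \HH_b(y,Q)=\Bigl\{\,U_y\cap\bigcup_{q\in Q}N(b_q)\;:\;
 b_q\in P_q\text{ for each }q\in Q\,\Bigr\}.
\]
This hypergraph has at most $n^{|Q|}$ edges.

\begin{lemma}\label{lem:typeb}
The hypergraphs $\HH_b(y,Q)$ have the following properties.
\begin{enumerate}
\item[(i)] For $I\subseteq U_y$, the set $\{y\}\cup Q\cup I$ is redundant if and
only if $I$ is a transversal of $\HH_b(y,Q)$.
\item[(ii)] Every minimal redundant set of type (b) that is not a closed
neighborhood equals $\{y\}\cup Q\cup I$ for some $y$, some $Q$ with
$|Q|\le\mu(G)+1$, and some minimal transversal $I$ of $\HH_b(y,Q)$.
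\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=\{y\}\cup Q\cup I$. Its only vertex on the side of $y$ is $y$. So the
vertices of $I$ have no neighbor in $D$, and the vertices of the nonempty set
$N(y)\setminus Q$ are dominated by $y$ alone. Hence only members of $Q$ can be
redundant in $D$. A vertex $q\in Q$ is redundant exactly when
$P_q\subseteq N(I)$. Therefore $D$ is irredundant exactly when we can choose
$b_q\in P_q\setminus N(I)$ for every $q\in Q$, that is, when $I$ misses an edge of
$\HH_b(y,Q)$. This proves (i).

For (ii), let $R=\{x,y\}\cup S$ be as in Lemma~\ref{lem:shape}(b), and put
$Q=R\cap N(y)$ and $I=R\setminus N[y]$. Then $x\in Q$ and $I\subseteq U_y$. We have
$Q\ne N(y)$, since otherwise $R$ would contain, and hence equal, the redundant set
$N[y]$. The edges $s\,\pi(s)$ with $s\in Q-x$ form an induced matching between
$N(y)-x$ and $N(x)-y$, so $|Q|\le\mu(G)+1$. By (i) and the minimality of $R$, the
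set $I$ is a minimal transversal of $\HH_b(y,Q)$.
\end{proof}

The bound on $|Q|$ is an instance of a known argument, in which the members of a
minimal cover and their private elements give an induced matching
\cite{BV13,STV14}. Induced matchings also control the VC-dimension.

\begin{lemma}\label{lem:vc}
Let $\mu(G)\le k$. Then every $\NN(x)$ has VC-dimension at most $k+1$, and every
$\HH_b(y,Q)$ with $|Q|\le k+1$ has VC-dimension bounded by a function of $k$.
\end{lemma}

\begin{proof}
Let $Z$ be shattered by $\NN(x)$, with $|Z|\ge2$. There is $y\in N(x)$ with
$Z\subseteq N(y)-x$. For each $z\in Z$ there is $b_z\in N(x)$ with
$N(b_z)\cap Z=\{z\}$, and $b_z\neq y$ because $|Z|\ge2$. The edges $zb_z$ form an
induced matching between $N(y)-x$ and $N(x)-y$, so $|Z|\le k$. This proves the
first statement.

By the Sauer--Shelah lemma \cite{Sauer72,Shelah72}, each $\NN(q)$ has at most
$(t+1)^{k+1}$ distinct intersections with a set of size $t$. An edge of
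$\HH_b(y,Q)$ is obtained by taking one edge from each $\NN(q)$, $q\in Q$, and
intersecting their union with $U_y$. So a shattered set of size $t$ satisfies
$2^t\le(t+1)^{(k+1)^2}$, which bounds $t$ in terms of $k$.
\end{proof}

\begin{theorem}\label{thm:mu}
For every fixed $k$, the minimal redundant sets of a bipartite graph $G$ with
$\mu(G)\le k$ can be listed in incremental polynomial time.
\end{theorem}

\begin{proof}
We generate a sequence of minimal redundant sets in three phases, and output each
set the first time it appears.
\begin{enumerate}
\item Generate every closed neighborhood that is minimal redundant.
\item For every $x$, every nonempty $Y$ admissible for $x$, and every minimal
transversal $S$ of $\HH_a(x,Y)$, generate $\{x\}\cup Y\cup S$.
\item For every $y$, every nonempty $Q\subsetneq N(y)$ with $|Q|\le k+1$, and
every minimal transversal $I$ of $\HH_b(y,Q)$, delete vertices from
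$\{y\}\cup Q\cup I$ as long as the set stays redundant, and generate the result.
\end{enumerate}
By Lemmas~\ref{lem:shape}, \ref{lem:typea} and \ref{lem:typeb}, the sets generated
are exactly the minimal redundant sets.

Each of them is generated only polynomially often. In each of the first two phases
it appears at most once for each vertex of $G$. Suppose that $R$ is generated in
the third phase from $y$, $Q$ and $I$. By Lemma~\ref{lem:typeb}(i) and the
minimality of $I$, every redundant subset of $\{y\}\cup Q\cup I$ contains $I$.
Hence $I=R\setminus(\{y\}\cup Q)$, and $R$ appears at most once for each of the
$O(n^{k+2})$ pairs $(y,Q)$.

All hypergraphs involved have polynomial size and are constructed with polynomial
delay. By Lemma~\ref{lem:vc} their VC-dimension is bounded, so
Theorem~\ref{thm:mary} applies to each of them. Every hypergraph of the second
phase contributes at least one set, and the third phase has only polynomially many
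hypergraphs. It follows that the $j$th set is generated within time polynomial in
$n+j$, and that the procedure stops within time polynomial in $n$ and the length of
the sequence. As repetitions are polynomially bounded, the algorithm runs in
incremental polynomial time.
\end{proof}

If every edge has an end of degree at most $\Delta$, then $\mu(G)\le\Delta$. This
gives the counterpart of Theorem~\ref{thm:hard} announced in the introduction.

\begin{corollary}
For every fixed $\Delta$, minimal redundant sets can be listed in incremental
polynomial time in bipartite graphs whose vertices of degree more than $\Delta$ are
pairwise non-adjacent. In particular, this holds when there is at most one such
vertex.
\end{corollary}

The degree of the polynomial in Theorem~\ref{thm:mu} depends on $k$. Our reduction
shows that this is unlikely to be avoidable.

\begin{theorem}
Unless $\mathrm{FPT}=\mathrm{W}[1]$, there is no computable function $f$ for which
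the $M$ minimal redundant sets of every bipartite graph $G$ can be listed in time
$f(\mu(G))\,(n+M)^{O(1)}$.
\end{theorem}

\begin{proof}
\textsc{Multicolored Independent Set} is W[1]-hard when parameterized by the number
$k$ of parts \cite{FHRV09}. In $G_F$ every vertex of $B$ has degree at most $k+2$,
so $\mu(G_F)\le k+1$. We may assume that $f$ is nondecreasing. The clocking argument
in the proof of Theorem~\ref{thm:hard}, together with Lemmas~\ref{lem:few} and
\ref{lem:equiv}, would then decide whether $F$ has a solution in time
$f(k+1)\,n^{O(1)}$.
\end{proof}

\section{Bipartite graphs with no induced cycle of length six}\label{sec:six}

Without induced cycles of length six, the vertex $y$ in a set of type (b) may still
have many neighbors in the set. However, whether one of them is redundant no longer
depends on the others.

\begin{theorem}\label{thm:six}
The minimal redundant sets of a bipartite graph with no induced cycle of length
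six can be listed in incremental polynomial time.
\end{theorem}

\begin{proof}
Every $\NN(x)$ has VC-dimension at most $2$. Indeed, a shattered triple, together
with three vertices of $N(x)$ that cut out its three pairs, would induce a cycle of
length six. So we can run the first two phases from the proof of
Theorem~\ref{thm:mu} unchanged. We also generate all minimal redundant sets of size
at most $3$ by exhaustive search.

It remains to generate the sets of type (b) that have size at least $4$ and are not
closed neighborhoods. For every vertex $y$ and every two distinct vertices
$x,a\in N(y)$, let
\begin{align*}
 Z&=\{x,a\}\cup\{s\in N(y): N(s)\subseteq N(x)\},\\
 \HH(x,y,a)&=\{N(b)\setminus Z : b\in N(x)-y\}.
\end{align*}
We generate $\{x,y\}\cup S$ for every minimal transversal $S$ of $\HH(x,y,a)$.

First we check that each such set $R=\{x,y\}\cup S$ is minimal redundant. By the
minimality of $S$, each $s\in S$ has a neighbor $\pi(s)\in N(x)-y$ with no other
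neighbor in $S$. Also, $y$ is the only neighbor of $x$ in $R$. Thus $R-x$ minimally
dominates $N[x]$. The vertex $y$ is not redundant, since no other member of $R$
dominates $a$. The vertices of $S\setminus N(y)$ have no neighbor in $R$. Finally,
let $s\in S\cap N(y)$. As $s\notin Z$, it has a neighbor $z\notin N(x)$, and
$z\notin R$. If $z$ had another neighbor $s'\in S$, then
\[
 x,\ \pi(s),\ s,\ z,\ s',\ \pi(s')
\]
would be an induced cycle of length six. So $s$ is the only member of $R$ that
dominates $z$, and $s$ is not redundant. By Lemma~\ref{lem:basic}(ii), $R$ is
minimal redundant.

Conversely, let $R=\{x,y\}\cup S$ have type (b) at $x$, with $|R|\ge4$ and
$R\neq N[y]$. Since $N[y]$ is redundant, there is a vertex $a\in N(y)\setminus R$.
If some $s\in S\cap N(y)$ satisfied $N(s)\subseteq N(x)$, then $s$ would be
redundant in the proper subset $\{x,y,s\}$ of $R$. Hence $S$ is disjoint from $Z$.
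As $S$ dominates $N(x)-y$, it is a transversal of $\HH(x,y,a)$, and it is minimal by
Lemma~\ref{lem:shape}.

There are at most $n^3$ hypergraphs $\HH(x,y,a)$. Each has VC-dimension at most $2$
and yields a given set at most once. The running time now follows from
Theorem~\ref{thm:mary} as in the proof of Theorem~\ref{thm:mu}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the minimal redundant sets of a bipartite graph cannot be listed
in output-polynomial time unless $\mathrm{P}=\mathrm{NP}$. This answers the part of
\cite[Question~5.1]{CCDV26} that concerns redundant sets. We have not addressed its
other part, on maximal irredundant sets. Two adjacent vertices of unbounded degree
suffice for hardness, whereas bounding the induced matchings around each edge, or
excluding induced cycles of length six, gives incremental polynomial time.

Excluding induced cycles of length four, or of length six, thus makes the bipartite
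problem tractable. Our hard instances also contain induced cycles of length eight.
Is the problem output-polynomial on bipartite graphs without them? More generally,
for which graphs $H$ is it output-polynomial on bipartite graphs with no induced
copy of $H$?

The algorithm of Theorem~\ref{thm:six} stores its output and is only incremental. We
do not know whether polynomial delay or polynomial space can be achieved on that
class.

\end{document}
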